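\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\RE}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Undecidable Spectral Problems]{Undecidable Spectral Problems in Composition and Toeplitz-Composition C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{R}$ be the ring of integer linear combinations of composition operators on the Hardy space $H^2(\mathbb{D})$ whose symbols are linear-fractional maps with Gaussian integer coefficients. We prove that no algorithm decides whether an operator in $\mathcal{R}$ is Fredholm. No algorithm can even distinguish the operators whose essential spectrum contains the closed unit disk from those whose essential spectrum is disjoint from it. We also construct a single operator in $\mathcal{R}$ for which it is undecidable whether a given algebraic number lies in the essential spectrum. Fredholmness and invertibility are already undecidable in the $*$-algebra generated by three composition operators, induced by $z\mapsto -z$ and two commuting parabolic maps.
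\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Each analytic self-map $\varphi$ of the unit disk $\ID$ induces a bounded composition operator $C_\varphi f=f\circ\varphi$ on the Hardy space $H^2(\ID)$. When $\varphi$ is linear-fractional, the spectrum of $C_\varphi$ can be read off from the coefficients of $\varphi$ \cite{CM}; for general symbols, see the recent work \cite{ChenGao}. Algebraic combinations of composition operators are much harder to analyze. The C$^*$-algebras generated by linear-fractionally-induced composition operators, with or without the shift $T_z$, were introduced largely in order to decide when such a combination is Fredholm and to find its essential spectrum.

The known results depend on the boundary behavior of the symbols. For suitable groups of automorphisms, Jury identified the quotient by the compact operators as a crossed product of $C(\IT)$ \cite{JuryG,JuryF}. For non-automorphisms that are parabolic or that move their point of contact with the unit circle $\IT$, Kriete, MacCluer, and Moorhouse obtained scalar- or matrix-valued symbols \cite{KMM07,KMM09,KMM10}. Quertermous treated the remaining non-automorphisms, which lead to crossed products of $C_0((0,1])$, and so completed the description of $C^*(T_z,C_\varphi)$ modulo the compact operators for a single linear-fractional map \cite{Quertermous}. Further generating sets are studied in \cite{Gul,SA}. Even for one map, the Fredholm criterion in \cite[Section 5]{Quertermous} is hard to apply, and that paper recalls the warning of Kravchenko and Litvinchuk \cite[p.~236]{KL} that in problems of this kind one should hope for algorithms rather than formulas.

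In this paper, we show that for several maps there is no algorithm. Let $\mathcal{R}$ be the set of finite sums $\sum_j c_jC_{\varphi_j}$, where $c_j\in\IZ$ and each $\varphi_j$ is a linear-fractional self-map of $\ID$ with coefficients in $\IZ[i]$. This set is a ring, and each of its members is specified by a finite list of integers. Our first main result, Theorem \ref{mainfamily}, associates to every recursively enumerable set $E\subseteq\IN=\{0,1,2,\ldots\}$ operators $A,C_\psi,C_\gamma\in\mathcal{R}$ such that
\[
\sigma_e(A+C_\psi C_\gamma^{\,n})\cap\overline{\ID}=
\begin{cases}\emptyset, & n\in E,\\ \overline{\ID}, & n\notin E.\end{cases}
\]
Hence Fredholmness in $\mathcal{R}$ is undecidable, and essential spectra cannot be approximated with a guaranteed error. Whatever symbol calculus is found for the C$^*$-algebra generated by all linear-fractionally-induced composition operators, it cannot yield an effective Fredholm criterion. Our second main result, Theorem \ref{mainsingle}, produces one operator in $\mathcal{R}$ for which membership of algebraic numbers in the essential spectrum is undecidable.

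Spectral questions are known to be algorithmically unsolvable for general infinite matrices \cite{BCHNS} and for quantum spin systems \cite{CPW}; related questions for group rings are considered in \cite{FNT}. The work closest to our method is that of Quartz, Shevchenko, De Sterck, and Liu \cite{QSDL}. They prove that it is undecidable whether a finitely generated semigroup of rational M\"obius maps carries one given point to another, and they deduce that mortality of $2\times2$ integer matrices is undecidable. In our argument a parabolic composition operator plays, modulo the compact operators, the part of their rank-one matrix. As in their work, a prime in a denominator is used to exclude unwanted products. We need more than reachability, since we must know every map that reaches the target and the weight with which it occurs. We therefore give a different, self-contained encoding. Its scheme of laying down marks and later erasing them is adapted from the treatment of $\IZ\wr\IZ$ by Lohrey, Steinberg, and Zetzsche \cite{LSZ}.

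Section \ref{prelim} collects the facts that we need about composition operators and counter machines. In Section \ref{encoding}, we encode a computation in the inverse of a linear combination of automorphism-induced composition operators. In Section \ref{fredholm}, we show how a non-automorphism detects the outcome, and we prove the first main result. The second is proved in Section \ref{single}. Finally, in Section \ref{consequences}, we reduce the number of generators to three and treat invertibility, norms, Toeplitz operators with a jump, and other function spaces.

Our examples combine automorphisms with operators that are concentrated at one boundary point. We do not settle the Fredholm problem for automorphisms alone or for non-automorphisms with a common fixed point.

\section{Preliminaries}\label{prelim}

\subsection{Composition Operators in Half-plane Coordinates}

We write $[A]$ for the image of an operator $A$ in the Calkin algebra and $\sigma_e(A)$ for the spectrum of $[A]$. The map $\kappa(z)=i(1+z)/(1-z)$ takes $\ID$ onto the upper half-plane $\Pi$, with $\kappa(1)=\infty$ and $\kappa(-1)=0$. For a linear-fractional self-map $g$ of $\Pi$, let $C_g$ denote the composition operator on $H^2(\ID)$ with symbol $\kappa^{-1}\circ g\circ\kappa$. The variable $x$ always refers to $\Pi$, and $z$ to $\ID$. If $g$ has coefficients in $\IQ(i)$, then $C_g\in\mathcal{R}$. Since
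\[ C_gC_h=C_{h\circ g}, \]
the maps in a product of composition operators are applied from left to right. Set
\[ X=C_{x+i},\qquad J=C_{-1/x}=C_{-z},\qquad Y=JX^2J. \]
Thus $X$ and $Y$ are induced by parabolic non-automorphisms of $\ID$ that fix $1$ and $-1$, respectively.

\begin{lemma}\label{compact}
If $g$ is an automorphism of $\Pi$ and $g(\infty)\neq\infty$, then $XC_gX$ is compact.
\end{lemma}

\begin{proof}
The map $x+i$ takes the closure of $\Pi$ in the Riemann sphere into $\Pi\cup\{\infty\}$. Next, $g$ takes this set into $\Pi\cup\{g(\infty)\}$, which $x+i$ takes into $\Pi$. Hence the symbol of $XC_gX$ maps $\overline{\ID}$ into $\ID$.
\end{proof}

For $t>1$, define a positive contraction $Z$ and a unitary operator $U$ on $L^2(0,\infty)$ by
\[ (Zf)(\xi)=e^{-\xi}f(\xi),\qquad (Uf)(\xi)=t^{-1/2}f(\xi/t). \]
The next lemma is a concrete form of the relations behind the crossed products in \cite{Quertermous}.

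\begin{lemma}\label{model}
There is a unitary identification of $H^2(\ID)$ with $L^2(0,\infty)$ under which
\[ [XJC_{x/t^j}JX]=t^{j/2}[ZU^jZ]\qquad(j\in\IN). \]
In particular, $\sigma_e(X^2)=[0,1]$.
\end{lemma}

\begin{proof}
The map $f\mapsto\pi^{-1/2}(f\circ\kappa^{-1})/(x+i)$ is unitary from $H^2(\ID)$ onto $H^2(\Pi)$, and it carries $C_g$ to the operator $F\mapsto\frac{g(x)+i}{x+i}\,F\circ g$. Identify $H^2(\Pi)$ with $L^2(0,\infty)$ by the Paley--Wiener theorem. Then $(ZF)(x)=F(x+i)$ and $(UF)(x)=t^{1/2}F(tx)$.

We have $XJC_{x/t^j}JX=C_g$ with $g(x)=t^j(x+i)+i$, so this operator becomes
\[ \Big(t^j+\frac{2i}{x+i}\Big)\,t^{-j/2}ZU^jZ. \]
On $L^2(0,\infty)$, the operator $(x+i)^{-1}Z$ has the integral kernel $-ie^{-\xi}$ on the region $0<\xi'<\xi$. It is therefore Hilbert--Schmidt, and the formula follows. The last assertion is the case $j=0$.
\end{proof}

Let $\mathcal{W}$ be the Banach algebra of formal series $F=\sum_g r_gC_g$, indexed by the automorphisms of $\Pi$, for which
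\[ \|F\|_1=\sum_g|r_g|\,\|C_g\|<\infty. \]
We use the same letter for a series and for the operator to which it converges. Define a contraction $\Phi$ on $\mathcal{W}$ by
\[ \Phi(F)=\sum_{g(0)=0}r_gC_g. \]
Since $-1/x$ interchanges $0$ and $\infty$, Lemma \ref{compact} gives
\begin{equation}\label{compress}
[XJFJX]=[XJ\,\Phi(F)\,JX]\qquad(F\in\mathcal{W}).
\end{equation}

\subsection{Counter Systems}

A \emph{counter system} with $k$ counters is a finite set $\mathcal{T}$ of \emph{instructions} $(\Omega,u)$, where $\emptyset\neq\Omega\subseteq\{1,\ldots,k\}$ and $u\in\{-1,0,1\}^k$. Such an instruction may be applied to $c\in\IZ^k$ if $c_i=0$ for all $i\in\Omega$, and the result is $c+u$. A \emph{run} from $c$ to $c'$ is a finite sequence of instructions that can be applied in turn and that leads from $c$ to $c'$. Let $e_1,\ldots,e_k$ be the standard basis of $\IZ^k$.

We use the following classical fact \cite[Chapters 11 and 14]{Minsky}. For each recursively enumerable set $E\subseteq\IN$, there is a deterministic register machine which, started with $n$ in its first register and $0$ in the others, halts if and only if $n\in E$. The machine has finitely many states and finitely many registers with values in $\IN$. At each step it either increments a register, or branches according to whether a register is zero and decrements it if it is not.

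\begin{lemma}\label{counter}
For each recursively enumerable set $E\subseteq\IN$, there is a counter system in which the number of runs from $ne_1+e_2$ to $e_3$ is $1$ if $n\in E$ and $0$ if $n\notin E$.
\end{lemma}

\begin{proof}
Take a register machine for $E$ that clears its registers before halting and whose initial and halting states are distinct. Add a register $d$, and let all registers take values in $\IZ$. Using new states, replace each branch ``if $c\neq0$, decrement $c$'' by the following block:
\begin{enumerate}
\item subtract $1$ from $c$;
\item add $(-1,1)$ to $(c,d)$ any number of times, and then require $c=0$;
\item add $(1,-1)$ to $(c,d)$ any number of times, and then require $d=0$.
\end{enumerate}
From $(c,0)$ with $c\geq0$, this block can be completed if and only if $c\geq1$. In that case it can be completed in just one way, and it ends at $(c-1,0)$. All conditions in the new machine are now requirements that a register vanish.

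Finally, introduce one counter for each state, equal to $1$ for the current state and to $0$ for the others. A transition from $q$ to $q'$ requires, in addition to its own condition, that all state counters other than that of $q$ vanish, and it moves the $1$ from $q$ to $q'$. Give the numbers $1$, $2$, $3$ to the input register, the initial state, and the halting state.
\end{proof}

\section{Counter Systems and Automorphism-induced Composition Operators}\label{encoding}

Fix a recursively enumerable set $E$ and a counter system $\mathcal{T}$ with $k$ counters as in Lemma \ref{counter}. Choose distinct primes $\pi_0,\ldots,\pi_k>2^{k+1}$, and put
\[ \theta_m=\pi_m^{(\pi_0-1)\cdots(\pi_k-1)},\qquad \theta^w=\theta_0^{w_0}\cdots\theta_k^{w_k}\quad(w\in\IZ^{k+1}). \]
Each $\theta_m$ is an odd square, and $\theta_{m'}\equiv1\pmod{\pi_m}$ for $m'\neq m$. For $\Omega\subseteq\{0,\ldots,k\}$, let $\beta(\Omega)=\sum_{i\in\Omega}2^i$. A \emph{chain} is a finite, possibly empty, sequence in $\IZ^{k+1}$ that is strictly increasing in every coordinate.

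The following lemma shows that one equation between rational numbers can force many equations between vectors.

\begin{lemma}\label{matching}
Let $w^1,\ldots,w^r$ be a chain, let $\Omega_1,\ldots,\Omega_r$ be nonempty subsets of $\{0,\ldots,k\}$, and let $\Lambda_0,\ldots,\Lambda_k$ be chains. Then
\begin{equation}\label{balance}
\sum_{s=1}^r\beta(\Omega_s)\,\theta^{w^s}=\sum_{i=0}^k2^i\sum_{w\in\Lambda_i}\theta^w
\end{equation}
if and only if $\Lambda_i=\{w^s:i\in\Omega_s\}$ for every $i$.
\end{lemma}

\begin{proof}
Sufficiency is clear. We prove necessity by induction on $r$. If $r=0$, then every $\Lambda_i$ is empty because all the terms are positive.

Let $r\geq1$ and fix $m\in\{0,\ldots,k\}$. Let $\mu$ be the least $m$th coordinate of any vector in (\ref{balance}). Only the first member of a chain can attain this value. Put $\epsilon=1$ if $w^1$ attains it and $\epsilon=0$ otherwise, and let $\Omega'$ be the set of $i$ for which $\Lambda_i$ has a member that attains it. Dividing (\ref{balance}) by $\theta_m^\mu$ and reducing modulo $\pi_m$, we obtain
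\[ \epsilon\,\beta(\Omega_1)\equiv\beta(\Omega')\pmod{\pi_m}. \]
Both sides lie in $[0,2^{k+1})$, so they are equal. They are not both zero, since $\mu$ is attained. Hence $\epsilon=1$ and $\Omega'=\Omega_1$.

As $m$ was arbitrary, $w^1$ is the first member of $\Lambda_i$ for each $i\in\Omega_1$. Cancel these terms from (\ref{balance}) and apply the induction hypothesis.
\end{proof}

For $w\in\IZ^{k+1}$ and $\beta\in\IZ$, define the \emph{move} $M_w$ and the \emph{mark} $D_\beta$ by
\[ M_w=C_{x/\theta^w},\qquad D_\beta=C_{x+2\beta}. \]
A \emph{word} is a finite product of moves and marks. The \emph{position} at any point of a word is the sum of the subscripts of the moves to its left. If a word has marks $D_{\beta_s}$ at positions $w^s$ and ends at position $w$, then it equals $C_g$, where
\begin{equation}\label{wordmap}
g(x)=\theta^{-w}\Big(x+2\sum_s\beta_s\theta^{w^s}\Big).
\end{equation}
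So $g(0)=0$ if and only if $\sum_s\beta_s\theta^{w^s}=0$, and in that case the word equals $M_w$.

We regard a position $w$ as a \emph{time} $w_0$ together with \emph{counter values} $c_i(w)=w_i-2w_0$, $1\leq i\leq k$. For $u\in\{-1,0,1\}^k$, let
\[ \hat u=(1,2+u_1,\ldots,2+u_k). \]
The move $M_{\hat u}$ increases every coordinate, advances the time by $1$, and adds $u$ to the counter values. We abbreviate
\[ o=\hat 0,\qquad v=\hat e_1,\qquad t=\theta^v,\qquad B=\beta(\{1,\ldots,k\}). \]
Note that $t>1$ is the square of an integer. Define
\[ S_0=\sum_{(\Omega,u)\in\mathcal{T}}D_{\beta(\Omega)}M_{\hat u},\qquad
S_i=\sum_{\substack{u\in\{-1,0,1\}^k\\ u_i=0}}(I+D_{-2^i})M_{\hat u}\quad(1\leq i\leq k). \]
A term of $S_0$ carries out an instruction without checking its conditions, but it records those conditions in a mark. The terms of $S_i$ can erase the records for counter $i$, but they cannot change the value of that counter.

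Let $L$ be an integer larger than the $\mathcal{W}$-norms of $S_0,\ldots,S_k$, $M_{-o}$, and $M_v$. For any one $S$ of these elements, write
\[ \langle S\rangle=(LI-S)^{-1}=\sum_{r\geq0}L^{-r-1}S^r. \]
Set $R=R_0R_1\cdots R_{k+1}$, where
\begin{align*}
R_0&=M_{\hat e_2}\,\langle S_0\rangle\,M_{\widehat{-e_3}}\,D_B,\\
R_i&=\langle M_{-o}\rangle\,D_{-2^i}\,M_o\,\langle S_i\rangle\,D_{-2^i}\qquad(1\leq i\leq k),\\
R_{k+1}&=\langle M_{-o}\rangle\,\langle M_v\rangle\,D_{-1}\,M_{-o}.
\end{align*}
Although $R$ is an infinite series, $R^{-1}$ is a finite integer combination of words and so belongs to $\mathcal{R}$. Also, $\|R\|_1\to0$ as $L\to\infty$, and we assume from now on that $\|R\|_1<1$. The input $n$ will be supplied by the words
\[ W_{n,j}=D_B\,M_o\,M_v^{\,j}\,D_1\,M_v^{\,n-j}\qquad(0\leq j\leq n). \]

\begin{theorem}\label{encode}
There are rational numbers $a_n\in[0,1)$ such that
\[ \Phi(W_{n,j}R)=a_nL^{-j}M_v^{\,j}\qquad(0\leq j\leq n). \]
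Moreover, $a_n>0$ if and only if $n\in E$, and there is an algorithm that computes $a_n$ when given $n\in E$.
\end{theorem}

\begin{proof}
Expand all the geometric series and all the powers of $S_0,\ldots,S_k$. This writes $W_{n,j}R$ as a sum of words whose coefficients are powers of $L^{-1}$. Consider one of these words.

Its marks in $W_{n,j}R_0$ have the form $D_{\beta(\Omega_s)}$, where the first two sets $\Omega_s$ are $\{1,\ldots,k\}$ and $\{0\}$ and the last is $\{1,\ldots,k\}$. Consecutive marks are separated by one or more moves of the form $M_{\hat u}$, so their positions $w^s$ form a chain. For the same reason, the positions of the marks $D_{-2^i}$ in $R_i$ form a chain $\Lambda_i$ for $1\leq i\leq k$. Let $\Lambda_0$ consist of the position of the mark $D_{-1}$ in $R_{k+1}$. By (\ref{wordmap}) and Lemma \ref{matching}, the word contributes to $\Phi(W_{n,j}R)$ if and only if
\begin{align}
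\Lambda_i&=\{w^s:i\in\Omega_s\}\qquad(1\leq i\leq k),\label{matchi}\\
\Lambda_0&=\{o+jv\}.\label{matchzero}
\end{align}
The factor $R_0$ begins at position $o+nv$. Thus (\ref{matchi}) is a condition on the terms chosen from $R_0,\ldots,R_k$ that does not involve $j$.

Suppose that (\ref{matchi}) holds. The function $c_i$ is constant on $\Lambda_i$, and $\Lambda_i$ contains $w^1=0$. Hence $c_i(w^s)=0$ whenever $i\in\Omega_s$ and $i\geq1$. The counter values on entering $\langle S_0\rangle$ are $ne_1+e_2$, and we have just seen that each instruction chosen there is applied legitimately. All counter values vanish at the final mark $D_B$, so they equal $e_3$ on leaving $\langle S_0\rangle$. Therefore $n\in E$, and the chosen instructions form the unique run from $ne_1+e_2$ to $e_3$.

It follows that $R_0$ ends at a position $To$, where the time $T$ depends only on $n$. Each of $\Lambda_1,\ldots,\Lambda_k$ begins at $0$ and ends at $To$. So each of $R_1,\ldots,R_k$ begins and ends at $To$, and it uses the $T$th power of $M_{-o}$ and a term of $S_i^{T-1}$. In particular, only finitely many choices satisfy (\ref{matchi}).

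Conversely, if $n\in E$, then at least one choice satisfies (\ref{matchi}). Use the run in $R_0$. In $R_i$, return to $0$ and make the prescribed mark and the move $M_o$. Then copy the moves that $W_{n,j}R_0$ makes between times $1$ and $T$, with each $u_i$ replaced by $0$, and make a mark at the time of each $w^s$ with $i\in\Omega_s$. At these times the two positions agree, since $c_i(w^s)=0$.

Assume (\ref{matchi}) again, and suppose that the powers $M_{-o}^{\,p}$ and $M_v^{\,q}$ are chosen in $R_{k+1}$. Then (\ref{matchzero}) says that $(T-p)o+qv=o+jv$. Since $o$ and $v$ are linearly independent, this means $p=T-1$ and $q=j$. The coefficient of this choice is $L^{-T-j-1}$. The word then ends at position $jv$, so it equals $M_v^{\,j}$.

The formula in the theorem therefore holds with $a_n=0$ for $n\notin E$. For $n\in E$, it holds with $a_n$ equal to $L^{-T-1}$ times the sum of the coefficients of the choices that satisfy (\ref{matchi}). This number is a positive rational, and it can be computed by searching for the run and then listing finitely many words. Finally, $a_n\leq\|R\|_1<1$ because every composition operator has norm at least $1$.
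\end{proof}

\section{The Fredholm Problem for Linear Combinations of Composition Operators}\label{fredholm}

Let $G$ be the group of maps $x\mapsto\theta^wx+2\beta$, where $w\in\IZ^{k+1}$ and $\beta$ is a rational number with odd denominator. Let $\mathcal{W}_G$ be the subalgebra of $\mathcal{W}$ consisting of the series indexed by $G$. It contains all words, as well as $R$ and $R^{-1}$. We need one further automorphism, and we set
\[ V=C_{(x+1)/4}. \]
Its role is to keep the higher terms in the expansion of a resolvent from fixing $0$. This gives control over a whole disk of spectral parameters.

\begin{lemma}\label{reduction}
Let $Q,H_0,H_1,H_2\in\mathcal{W}_G$, where $Q$ is invertible in $\mathcal{W}_G$ and $\|VQ\|_1<1$. Put $P=Q^{-1}V^{-1}$ and
\[ A=P+Y\big(H_0P+H_1P^2+H_2V^{-1}\big). \]
If $|\lambda|\leq1$, then $[A-\lambda I]$ is invertible if and only if
\[ \big[I+XJ\,\Phi(H_0+\lambda H_1+H_2Q)\,JX\big] \]
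is invertible. The same equivalence holds for left invertibility.
\end{lemma}

\begin{proof}
In $\mathcal{W}$ we have $(P-\lambda I)^{-1}=\sum_{r\geq0}\lambda^r(VQ)^{r+1}$. Hence $A-\lambda I=(I+YF)(P-\lambda I)$, where
\begin{align*}
F&=\big(H_0P+H_1P^2+H_2V^{-1}\big)(P-\lambda I)^{-1}\\
&=H_1P+(H_0+\lambda H_1+H_2Q)\sum_{r\geq0}\lambda^r(VQ)^r.
\end{align*}
In any unital ring, $1+ab$ is invertible, or left invertible, exactly when $1+ba$ is. Since $YF=(JX)(XJF)$, we may replace $[I+YF]$ by $[I+XJFJX]$. By (\ref{compress}), it remains to show that $\Phi(F)=\Phi(H_0+\lambda H_1+H_2Q)$.

Each element of $G$ sends $0$ to a number $2\beta$, where $\beta$ has odd denominator. A map that occurs in $H_1P=H_1Q^{-1}V^{-1}$ thus sends $0$ to $8\beta-1\neq0$. A map that occurs in a term with $r\geq1$ begins by sending $0$ to $(2\beta+1)/4$, whose $2$-adic valuation is $-2$. The elements of $G$ leave a negative $2$-adic valuation unchanged, and $(x+1)/4$ lowers it. So this map does not fix $0$ either.
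\end{proof}

We can now prove our first main result.

\begin{theorem}\label{mainfamily}
Let $E\subseteq\IN$ be recursively enumerable. There are an operator $A\in\mathcal{R}$, a linear-fractional non-automorphism $\psi$ of $\ID$, and a hyperbolic automorphism $\gamma$ of $\ID$, both with coefficients in $\IZ[i]$, such that the operators
\[ A_n=A+C_\psi C_\gamma^{\,n} \]
have the following properties.
\begin{enumerate}
\item If $n\in E$, then $\sigma_e(A_n)\cap\overline{\ID}=\emptyset$.
\item If $n\notin E$, then $\overline{\ID}\subseteq\sigma_e(A_n)$. In fact, $[A_n-\lambda I]$ is not left invertible for any $\lambda\in\overline{\ID}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $L$ so large that $\|VR\|_1<1$, and let $P=R^{-1}V^{-1}\in\mathcal{R}$. Define
\[ A=(I-Y)P,\qquad C_\psi=YD_BM_oD_1V^{-1},\qquad C_\gamma=VM_vV^{-1}. \]
Then
\begin{equation}\label{An}
A_n=P+Y\big(-P+W_{n,0}V^{-1}\big).
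\end{equation}
This is the operator of Lemma \ref{reduction} with $Q=R$, $H_0=-I$, $H_1=0$, and $H_2=W_{n,0}$. By Theorem \ref{encode}, $\Phi(-I+W_{n,0}R)=(a_n-1)I$. So, for every $\lambda\in\overline{\ID}$, the coset $[A_n-\lambda I]$ is invertible, or left invertible, exactly when
\[ [I-(1-a_n)X^2] \]
is. By Lemma \ref{model},
\begin{equation}\label{specX}
1\in\sigma_e(X^2)\subseteq\overline{\ID}.
\end{equation}
If $n\in E$, then $0<1-a_n<1$, and the displayed coset is invertible. If $n\notin E$, then it equals $[I-X^2]$. This is not left invertible, because $1$ is a boundary point of $\sigma_e(X^2)$.
\end{proof}

\begin{corollary}\label{noalgorithm}
No algorithm decides whether a given operator in $\mathcal{R}$ is Fredholm. No algorithm produces, for each given $A\in\mathcal{R}$, a finite subset of $\IQ(i)$ at Hausdorff distance less than $1/2$ from $\sigma_e(A)$.
\end{corollary}

\begin{proof}
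Apply Theorem \ref{mainfamily} to a recursively enumerable set $E$ that is not recursive. The data that specify $A_n$ can be computed from $n$, and $A_n$ is Fredholm if and only if $n\in E$. A finite set at distance less than $1/2$ from $\sigma_e(A_n)$ contains a point of modulus less than $1/2$ if and only if $n\notin E$.
\end{proof}

\section{Spectral Results for a Single Operator}\label{single}

Corollary \ref{noalgorithm} rules out one method that works for all operators. We now show that even a method devised for a single operator may be unable to decide which numbers lie in its essential spectrum. The operator is built so that part of the boundary of its essential spectrum lies on an analytic convex curve. Each halting computation pushes this curve inward at one prescribed point and leaves it unchanged at all the other points prescribed so far.

\begin{theorem}\label{mainsingle}
There are an operator $A\in\mathcal{R}$ and a computable sequence of algebraic numbers $\lambda_0,\lambda_1,\ldots$ such that $\{r:\lambda_r\in\sigma_e(A)\}$ is not recursive. Each $\lambda_r$ is given as a rational linear combination of roots of unity.
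\end{theorem}

\begin{proof}
Let $f:\IN\to\IN$ be an injective computable function whose range is not recursive. List the primes $p\geq7$ as $p_0<p_1<\cdots$, and put $z_r=e^{2\pi i/p_r}$. By the Chinese remainder theorem, there is a computable sequence $n_0<n_1<\cdots$ in $\IN$ such that
\[ n_s\equiv0\pmod{p_{f(s)}},\qquad n_s\equiv-1\pmod{p_r}\quad\text{for } r\leq s,\ r\neq f(s). \]
The polynomials $d_n(z)=1+z+\cdots+z^n$ then satisfy
\begin{equation}\label{select}
d_{n_s}(z_r)=\begin{cases}1,&f(s)=r,\\0,&f(s)\neq r,\end{cases}\qquad\text{whenever } s\geq r.
\end{equation}

Apply the construction of Section \ref{encoding} to $E=\{n_s:s\in\IN\}$, and define
\[ Q=D_BM_o\,\big(t^{1/2}LI-M_v\big)^{-1}D_1\,\big(L^2I-M_v\big)^{-1}R. \]
Then $Q$ is invertible in $\mathcal{W}_G$ and $Q^{-1}\in\mathcal{R}$. Take $L$ so large that $\|VQ\|_1<1$. Expanding the two inverses gives
\[ Q=\sum_{n\geq0}\sum_{j=0}^n(t^{1/2}L)^{-j-1}L^{-2(n-j)-2}\,W_{n,j}R. \]
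By Theorem \ref{encode},
\begin{equation}\label{PhiQ}
\Phi(Q)=\sum_{n\in E}b_n\,d_n\big(t^{-1/2}M_v\big),\qquad\text{where } b_n=t^{-1/2}L^{-2n-3}a_n.
\end{equation}
The numbers $b_{n_s}$ are positive rationals that can be computed from $s$. Since $b_n\leq L^{-2n}$, the function $\omega=\sum_{n\in E}b_nd_n$ is analytic in a neighborhood of $\overline{\ID}$.

For a positive integer $m$ divisible by $t^{1/2}$, let
\[ \Gamma(z)=\frac z2-\frac{\omega(z)}{2m}. \]
As $m\to\infty$, this function tends to $z/2$ in $C^2(\IT)$. We may therefore fix $m\geq\omega(1)$ so that $\Gamma$ maps $\IT$ injectively onto a convex curve, whose outward unit normal $\nu(z)$ at $\Gamma(z)$ makes an angle less than $\pi/8$ with $z$.

Let $A$ be the operator of Lemma \ref{reduction} with this $Q$ and with
\[ H_0=-I-mt^{-1/2}M_v,\qquad H_1=2mI,\qquad H_2=I. \]
Then $A\in\mathcal{R}$. We have $M_v=C_{x/t}$, so Lemma \ref{model} applies to each term of the norm convergent series (\ref{PhiQ}). Together with Lemma \ref{reduction}, it shows that, for $|\lambda|\leq1$, the operator $A-\lambda I$ is Fredholm if and only if
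\[ \Delta_\lambda=(I-Z^2)+2m\,Z\big(\lambda I-\Gamma(U)\big)Z \]
is Fredholm on $L^2(0,\infty)$.

Define
\[ \lambda_r=\frac{z_r}2-\frac1{2m}\sum_{s<r}b_{n_s}d_{n_s}(z_r). \]
This is a computable sequence of the required form, and $|\lambda_r|\leq1$ because $m\geq\omega(1)$. By (\ref{select}),
\[ \lambda_r=\Gamma(z_r)+\delta_r, \]
where $\delta_r=b_{n_s}/(2m)>0$ if $r=f(s)$ for some $s\geq r$, and $\delta_r=0$ otherwise. We claim that $\lambda_r\in\sigma_e(A)$ if and only if $\delta_r=0$.

Suppose first that $\delta_r=0$. Choose a unit vector $h\in L^2(0,\infty)$ supported in $(1/t,1)$. Then $U^{-l}h$ is supported in $(t^{-l-1},t^{-l})$, so
\[ h_N=N^{-1/2}\sum_{l=N}^{2N-1}z_r^{\,l}\,U^{-l}h \]
is a unit vector supported in $(0,t^{-N})$. As $N\to\infty$, the vectors $h_N$ tend weakly to $0$, while $\|Zh_N-h_N\|\to0$ and $\|Uh_N-z_rh_N\|\to0$. Since $\lambda_r=\Gamma(z_r)$, it follows that $\|\Delta_{\lambda_r}h_N\|\to0$. Hence $\Delta_{\lambda_r}$ is not Fredholm.

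Now suppose that $\delta_r>0$, and put $\nu=\nu(z_r)$. Since $2\pi/7+\pi/8<\pi/2$, we have $\RE\nu>0$. The convex curve $\Gamma(\IT)$ lies on one side of its tangent line at $\Gamma(z_r)$, so
\[ \RE\big(\bar\nu(\lambda_r-\Gamma(z))\big)\geq\delta_r\RE\nu\qquad(z\in\IT). \]
By the functional calculus for $U$,
\[ \RE(\bar\nu\Delta_{\lambda_r})\geq(\RE\nu)\big(I-Z^2+2m\delta_rZ^2\big)\geq(\RE\nu)\min\{1,2m\delta_r\}\,I. \]
Thus $\Delta_{\lambda_r}$ is invertible, and the claim is proved.

Consequently, $r$ belongs to the range of $f$ if and only if either $r\in\{f(s):s<r\}$ or $\lambda_r\notin\sigma_e(A)$. The first alternative is decidable, so the second is not.
\end{proof}

Theorem \ref{mainsingle} concerns exact membership. It does not assert that the essential spectrum of this particular operator cannot be approximated.

\section{Consequences for Composition and Toeplitz-Composition C*-algebras}\label{consequences}

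The operators constructed above involve many symbols, but all of them can be obtained from three. For $\RE a\geq0$, let
\[ \rho_a(z)=\frac{(2-a)z+a}{-az+2+a}, \]
so that $C_{\rho_a}=C_{x+ia}$. For $a\neq0$, these are commuting parabolic maps that fix $1$. In what follows, polynomials have integer coefficients and noncommuting variables.

\begin{theorem}\label{three}
There is a positive integer $N$ for which the operators
\[ C_{-z},\qquad C_{\rho_{-i/N}},\qquad C_{\rho_1} \]
have the following properties.
\begin{enumerate}
\item It is undecidable whether a given polynomial in these operators is Fredholm.
\item It is undecidable whether a positive operator, given as a polynomial in these operators and their adjoints, is invertible.
\item It is undecidable whether a positive operator, given in the same way, has norm less than a given integer.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a recursively enumerable set $E$ that is not recursive, let $A_n$ be as in Theorem \ref{mainfamily}, and put $N=2\pi_0\cdots\pi_k$. The three operators are $J$, $C_{x+1/N}$, and $X$.

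Let $\mathcal{M}$ be the monoid generated by $-1/x$ and $x+1/N$, and write $g_a(x)=a-1/x$. Direct calculation gives
\[ (g_d\circ g_{1/d}\circ g_d)(x)=d^2x. \]
The case $d=1$ shows that $x+1$ has an inverse in $\mathcal{M}$. Hence $x+1/N$ does as well, and $\mathcal{M}$ is a group. Letting $d$ run through the primes that divide $N$, we see that $\mathcal{M}$ contains $x/4$ and every $x/\theta^w$. Thus all moves, all marks, and $V^{\pm1}$ are products of copies of $J$ and $C_{x+1/N}$. So $A$, $C_\psi$, and $C_\gamma$ are polynomials in the three operators, which proves (1).

The composition operator $K=XJX$ is injective, and it is compact by Lemma \ref{compact}. Hence
\[ \Theta_n=A_n^*A_n+K^*K \]
is positive and injective. It is therefore invertible if and only if it is Fredholm, that is, if and only if $[A_n]$ is left invertible. By Theorem \ref{mainfamily}, this happens exactly when $n\in E$, which proves (2).

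From the polynomial that defines $\Theta_n$, we can compute an integer $q_n\geq\|\Theta_n\|$. The positive operator $q_nI-\Theta_n$ has norm less than $q_n$ if and only if $\Theta_n$ is invertible. This proves (3).
\end{proof}

Our analysis of the operators (\ref{An}) used only two properties of $X$, namely Lemma \ref{compact} and (\ref{specX}). It made no other use of the Hilbert space structure. This has two further consequences. The first concerns operators with automorphic shifts and piecewise continuous coefficients, of the kind that occur in the theory of singular integral operators with shift \cite{KK,KL}.

\begin{corollary}\label{toeplitz}
Let $\chi$ be the characteristic function of the upper half of $\IT$, and let $N$ be as in Theorem \ref{three}. It is undecidable whether a given polynomial in $T_z$, $T_z^*$, the Toeplitz operator $T_\chi$, and the automorphism-induced operators $C_{-z}$ and $C_{\rho_{-i/N}}$ is Fredholm.
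\end{corollary}

\begin{proof}
It suffices to verify the two properties of $X$ for
\[ X'=(2I+T_z+T_z^*)(T_\chi-T_\chi^2). \]
We use the Gohberg--Krupnik theorem \cite[Chapter 4]{BS}. The cosets of the Toeplitz operators with piecewise continuous symbols generate a commutative C$^*$-algebra, whose characters are
\[ [T_w]\mapsto(1-\mu)w(\zeta-)+\mu w(\zeta+)\qquad(\zeta\in\IT,\ 0\leq\mu\leq1). \]
The value of such a character at $[X']$ is $4\mu(1-\mu)$ if $\zeta=1$, and $0$ otherwise. Hence $\sigma_e(X')=[0,1]$, which gives (\ref{specX}). Also, $[X'T_w]=[T_wX']=w(1)[X']$ for all $w\in C(\IT)$.

Let $\varphi$ be an automorphism of $\ID$ with $\varphi(1)\neq1$. The relation $[C_\varphi T_w]=[T_{w\circ\varphi}C_\varphi]$ is clear for $w=z$. It follows for $w=\bar z$ by taking inverses, and hence for all $w\in C(\IT)$. Choosing $w$ with $w(1)=1$ and $w(\varphi(1))=0$, we obtain
\[ [X'C_\varphi X']=[X'C_\varphi T_wX']=[X'T_{w\circ\varphi}C_\varphi X']=0. \]
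This is the conclusion of Lemma \ref{compact} for $X'$.
\end{proof}

\begin{corollary}\label{otherspaces}
Let $1\leq p<\infty$ and $\alpha>-1$. Theorem \ref{mainfamily} and Corollary \ref{noalgorithm} remain true on the Hardy space $H^p(\ID)$ and on the weighted Bergman space $A^p_\alpha(\ID)$.
\end{corollary}

\begin{proof}
On each of these spaces, $C_\varphi$ is compact when $\|\varphi\|_\infty<1$, and $\|C_\varphi\|$ is at most a constant times a fixed power of $(1-|\varphi(0)|)^{-1}$ \cite{CM}. The first fact gives Lemma \ref{compact}. Since $X^r=C_{\rho_r}$ and $\rho_r(0)=r/(r+2)$, the second shows that the spectral radius of $X$ is at most $1$.

For $\xi\geq0$, the bounded function $\exp(-\xi(1+z)/(1-z))$ is an eigenvector of $X^2$ with eigenvalue $e^{-2\xi}$. So $1$ is a non-isolated boundary point of $\sigma(X^2)$, and it therefore lies in $\sigma_e(X^2)$. This gives (\ref{specX}). The proofs now apply unchanged, with the norm of $\mathcal{W}$ and the integer $L$ taken for the space in question.
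\end{proof}

\end{document}
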